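\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dP}{\mathcal{P}_{n,k-1}^{(k)}}

\begin{document}

\title{On the size-Ramsey number of tight paths:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The size-Ramsey number $\hat R(\cG,r)$ of a $k$-uniform hypergraph $\cG$ is the least number of edges in a $k$-uniform hypergraph that contains a monochromatic $\cG$ however its edges are $r$-colored. For the $k$-uniform tight path $\dP$ on $n$ vertices, Lu and Wang proved that $\hat R(\dP,r)=O(r^k(n\log n)^{k/2})$ when $k\geq 3$, $r\geq 2$ and $n$ is sufficiently large. We give a short proof that uses only Ramsey's theorem, the pigeonhole principle, one union bound and one depth-first search in a graph. It yields the stronger bound $\hat R(\dP,r)=O_{k,r}(n)$, first obtained by Letzter, Pokrovskiy and Yepremyan with a much longer argument.
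\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs $\cG$ and $\cH$, write $\cH\to(\cG)_r$ if, whenever the edges of $\cH$ are colored with $r$ colors, some color class contains a copy of $\cG$. The {\em size-Ramsey number} of $\cG$ is
\[\hat R(\cG,r)=\min\{|E(\cH)| : \cH\to(\cG)_r\}.\]

For graphs, this parameter goes back to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}. Beck \cite{Beck} proved that the $n$-vertex path satisfies $\hat R(P_n,2)=O(n)$. His argument finds the path in the largest color class, and it extends to any number of colors. Proofs based on depth-first search were later given by Dudek and Pra\l at \cite{DP} and by Krivelevich \cite{Kriv} (see also \cite{BKS}).

The {\em tight path} $\dP$ has vertex set $[n]=\{1,\dots,n\}$, and its edges are the sets of $k$ consecutive vertices. Dudek, La Fleur, Mubayi and R\"odl \cite{DFMR} asked whether its size-Ramsey number is also linear in $n$. For $k\geq 3$ they obtained
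\[\hat R\bigl(\dP,2\bigr)=O\bigl(n^{k-1-\alpha}(\log n)^{1+\alpha}\bigr)\]
with $\alpha=(k-2)/\bigl(\binom{k-1}{2}+1\bigr)$. Lu and Wang \cite{LW} showed that for fixed $k\geq 3$, any $r\geq 2$, and $n$ sufficiently large in terms of $k$ and $r$,
\begin{equation}\label{eq:LW}
\hat R\bigl(\dP,r\bigr)=O\bigl(r^k(n\log n)^{k/2}\bigr).
\end{equation}
Their hypergraph consists of $k$-cycles of a random graph. They control it with the Chernoff and Kim--Vu inequalities, and then search it repeatedly for a tight path, deleting edges after each failure.

A linear bound was proved for $k=3$ and $r=2$ by Han, Kohayakawa, Letzter, Mota and Parczyk \cite{HKLMP}, and for all $k$ and $r$ by Letzter, Pokrovskiy and Yepremyan \cite{LPY1,LPY2}. The general proof develops a Ramsey theory of ordered forests and iteratively attaches taller and taller trees to the vertices of an expander.

We prove the linear bound, and with it \eqref{eq:LW}, by a direct reduction to paths in graphs. No concentration inequality or iteration is needed.

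\begin{theorem}\label{main}
For all $k\geq 3$ and $r\geq 2$ there is a constant $C=C(k,r)$ such that
\[\hat R\bigl(\dP,r\bigr)\leq Cn\]
for every $n\geq k$. In particular, $\hat R\bigl(\dP,r\bigr)\leq r^k(n\log n)^{k/2}$ once $n\geq C^2$.
\end{theorem}

Thus \eqref{eq:LW} holds with implied constant $1$ for every $k$ and $r$. As in \cite{LW}, how large $n$ must be depends on $k$ and $r$. Our threshold involves a hypergraph Ramsey number, and is much larger than the unspecified one needed there.

\section{Proof of Theorem \ref{main}}

We chain together a bounded number of copies of a sparse bipartite graph, and place a complete $k$-uniform hypergraph on every path that crosses the chain. Each such path contains a monochromatic clique on $2k-2$ vertices, and a constant fraction of these cliques have the same color and occupy the same layers. We cut the chain so as to halve these cliques, and keep just one perfect matching in every copy other than the one at the cut. The halves then become disjoint $(k-1)$-sets, and it remains to find an ordinary path in a graph.

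Hosts formed from nearby vertices of a bounded-degree expander originate with Clemens et al.\ \cite{Clemens}. Stringing monochromatic cliques together along a path in an auxiliary graph is also part of the method of \cite{LPY1,LPY2}. The step that appears to be new is cutting the chain and fixing the matchings.

The only result we quote is the following case of Ramsey's theorem \cite{Ramsey}.
\begin{quotation}\it\noindent
For all $k\geq 3$ and $r\geq 2$ there is an integer $h$ such that, in every $r$-coloring of the $k$-subsets of an $h$-element set, some $2k-2$ elements have all their $k$-subsets in the same color.
\end{quotation}

Our graphs may have parallel edges. These are counted separately, and so are paths that use different parallel edges. The next proposition is a version of Beck's theorem \cite{Beck} for unions of perfect matchings. Its proof, by local sparsity and depth-first search, follows the approach of Krivelevich \cite{Kriv}.

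\begin{proposition}\label{prop}
Let $s$ and $n$ be positive integers, and put $c=2^{8s}$, $d=2sc$ and $N=cn$. There is a bipartite graph $G$ with two parts of size $N$, whose edges are partitioned into $d$ perfect matchings, such that:
\begin{enumerate}
\item[(i)] Every set of at most $2n$ vertices spans fewer than $N$ edges.
\item[(ii)] Every subgraph with at least $dN/s$ edges contains a path on $n$ vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be disjoint sets of size $N$, and choose bijections $\pi_1,\dots,\pi_d\colon X\to Y$ independently and uniformly at random. Give $G$ one edge from $x$ to $\pi_j(x)$ for each $(x,j)\in X\times[d]$.

Fix a set $W$ of at most $2n$ vertices. If $W$ spans at least $N$ edges, then some $N$ pairs $(x,j)\in(W\cap X)\times[d]$ all satisfy $\pi_j(x)\in W$. There are at most $2^{2nd}=2^{4sN}$ choices for this set of pairs. A random bijection sends $a$ given vertices into $W$ with probability $\binom{|W\cap Y|}{a}/\binom{N}{a}\leq(2/c)^a$, so each choice succeeds with probability at most $(2/c)^N$. Summing over $W$, we see that (i) fails with probability at most
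\[2^{2N}\cdot 2^{4sN}\cdot(2/c)^N=2^{(3-4s)N}<1.\]
Fix $G$ satisfying (i).

For (ii), let $F$ be a spanning subgraph of $G$ with no path on $n$ vertices, and run a depth-first search on $F$. That is, keep a stack of vertices. If the top vertex has an unvisited neighbor in $F$, push such a neighbor, and otherwise pop the top vertex. When the stack is empty, push any unvisited vertex. The stack always forms a path in $F$, so it has fewer than $n$ vertices.

List the $2N$ vertices in the order in which they are popped, and cut the list into blocks $B_1,\dots,B_{2c}$ of size $n$. Let $A_j$ be the stack just after the last vertex of $B_j$ is popped. Consider an edge $uv$ of $F$, where $u\in B_j$ is popped before $v$. When $u$ is popped, $v$ has been visited and is therefore on the stack. Either $v$ is later popped as a member of $B_j$, or it remains in $A_j$. Hence every edge of $F$ lies inside one of the $2c$ sets $A_j\cup B_j$, and (i) gives $|E(F)|<2cN=dN/s$.
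\end{proof}

We can now carry out the reduction.

\begin{proof}[Proof of Theorem \ref{main}]
Take $h$ from Ramsey's theorem, put $s=r\binom{h}{2k-2}$, and let $c,d,N$ and $G$ be as in Proposition \ref{prop}. Take disjoint sets $V_1,\dots,V_h$ of size $N$, and for each $j<h$ place a copy $G_j$ of $G$ between $V_j$ and $V_{j+1}$. Call a path $v_1v_2\cdots v_h$ in this graph {\em crossing} if $v_j\in V_j$ for all $j$. There are exactly $Nd^{h-1}$ crossing paths. Let the edges of $\cH$ be all $k$-sets of vertices that lie on a common crossing path. Then
\[|E(\cH)|\leq\binom hk Nd^{h-1}=Cn,\]
where $C=\binom hk cd^{h-1}$ depends only on $k$ and $r$.

Color the edges of $\cH$ with $r$ colors. By the choice of $h$, we can label each crossing path $v_1\cdots v_h$ with a color and a set $I\subseteq[h]$ of size $2k-2$ so that all $k$-subsets of $\{v_j:j\in I\}$ have that color. There are $s$ possible labels, so some label, say $(\text{blue},I)$, is given to at least $Nd^{h-1}/s$ crossing paths. Call these paths {\em good}.

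Let $i$ be the $(k-1)$st smallest element of $I$. In each of the $h-2$ graphs $G_j$ with $j\neq i$, a crossing path uses exactly one of the $d$ perfect matchings. By the pigeonhole principle, we can fix one matching in each of these graphs so that at least
\[\frac{Nd^{h-1}/s}{d^{h-2}}=\frac{dN}{s}\]
good paths use all the fixed matchings.

The fixed matchings partition $V_1\cup\dots\cup V_i$ into $N$ paths, one ending at each vertex of $V_i$. They also partition $V_{i+1}\cup\dots\cup V_h$ into $N$ paths, one starting at each vertex of $V_{i+1}$. For $u\in V_i\cup V_{i+1}$, let $Q_u$ be the path containing $u$, and put
\[S_u=V(Q_u)\cap\bigcup_{j\in I}V_j.\]
The sets $S_u$ are pairwise disjoint, and each has size $k-1$ by the choice of $i$.

A crossing path that uses the fixed matchings is determined by its edge $uv$ in $G_i$, since it consists of $Q_u$, this edge, and $Q_v$. If the path is good, then all $k$-subsets of $S_u\cup S_v$ are blue edges of $\cH$. So at least $dN/s$ edges $uv$ of $G_i$ have this last property, and by Proposition \ref{prop}(ii) they contain a path $u_1u_2\cdots u_n$.

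Write down the vertices of $S_{u_1}$, then those of $S_{u_2}$, and so on. This gives a sequence of $(k-1)n\geq n$ distinct vertices. Any $k$ consecutive terms lie in some $S_{u_t}\cup S_{u_{t+1}}$, and so form a blue edge. Hence $\cH\to\bigl(\dP\bigr)_r$.

Finally, if $n\geq C^2$, then $Cn\leq n^{3/2}\leq r^k(n\log n)^{k/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck}
J.~Beck, On size Ramsey number of paths, trees, and circuits.~I,
{\em J. Graph Theory} {\bf 7} (1983), 115--129.

\bibitem{BKS}
I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, The size Ramsey number of a directed path,
{\em J. Combin. Theory Ser. B} {\bf 102} (2012), 743--755.

\bibitem{Clemens}
D.~Clemens, M.~Jenssen, Y.~Kohayakawa, N.~Morrison, G.~O.~Mota, D.~Reding and B.~Roberts,
The size-Ramsey number of powers of paths,
{\em J. Graph Theory} {\bf 91} (2019), 290--299.

\bibitem{DFMR}
A.~Dudek, S.~La Fleur, D.~Mubayi and V.~R\"odl, On the size-Ramsey number of hypergraphs,
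{\em J. Graph Theory} {\bf 86} (2017); arXiv:1503.06304.

\bibitem{DP}
A.~Dudek and P.~Pra\l at, An alternative proof of the linearity of the size-Ramsey number of paths,
{\em Combin. Probab. Comput.} {\bf 24} (2015), 551--555.

\bibitem{EFRS}
P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, The size Ramsey number,
{\em Period. Math. Hungar.} {\bf 9} (1978), 145--161.

\bibitem{HKLMP}
J.~Han, Y.~Kohayakawa, S.~Letzter, G.~O.~Mota and O.~Parczyk,
The size-Ramsey number of 3-uniform tight paths,
{\em Advances in Combinatorics} (2021); arXiv:1907.08086.

\bibitem{Kriv}
M.~Krivelevich, Long cycles in locally expanding graphs, with applications,
{\em Combinatorica} {\bf 39} (2019), 135--151.

\bibitem{LPY1}
S.~Letzter, A.~Pokrovskiy and L.~Yepremyan,
Size-Ramsey numbers of powers of hypergraph trees and long subdivisions,
arXiv:2103.01942 (2021).

\bibitem{LPY2}
S.~Letzter, A.~Pokrovskiy and L.~Yepremyan, Size-Ramsey numbers of tight paths,
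arXiv:2507.01498 (2025).

\bibitem{LW}
L.~Lu and Z.~Wang, On the size-Ramsey number of tight paths,
{\em SIAM J. Discrete Math.} {\bf 32} (2018); arXiv:1712.03247.

\bibitem{Ramsey}
F.~P.~Ramsey, On a problem of formal logic,
{\em Proc. London Math. Soc.} (2) {\bf 30} (1930), 264--286.

\end{thebibliography}

\end{document}
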